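\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tRe}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[Mixed third moments of the zeta-function]{A ternary monomial inequality and mixed third moments of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain an unconditional asymptotic formula for the mean value of $\zeta(\frac12+ia_1t)\zeta(\frac12+ia_2t)\zeta(\frac12+ia_3t)$ for arbitrary non-zero real numbers $a_1,a_2,a_3$. When the $a_j$ are rational, the error term saves a power of $T$.

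The problem was introduced by Pliego, who treated algebraic triples $(a,-b,-c)$ with $0<a<\min(b,c)$ and integer triples with $a=\min(b,c)$. We remove both the restriction on the sizes and the arithmetic hypothesis. When $a_1+a_2+a_3=0$ a second main term appears, and it is not real.

The proof rests on a bound, beyond the square root of the volume, for the number of integer points in a dyadic box at which $n_1^{a_1}n_2^{a_2}n_3^{a_3}$ is close to a given number. This is the archimedean form of a conjecture of Fouvry, Kowalski, Michel and Sawin.
\end{abstract}

\maketitle

\section{Introduction}

The second and fourth moments of $\zeta(s)$ on the critical line were evaluated by Hardy and Littlewood and by Ingham (see \cite[Chapter VII]{Ti}). In those integrals all the factors are taken at the same height. Much less is known when the factors move along the line at different speeds, even if there are only three of them. For a triple $\ba=(a_1,a_2,a_3)$ of non-zero real numbers, let
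\[
\cZ(t)=\prod_{j=1}^3\zeta(\tfrac12+ia_jt)\qquad\text{and}\qquad I_{\ba}(T)=\int_0^T\cZ(t)\,dt .
\]
The off-diagonal terms of this moment come from the integers for which $n_1^{a_1}n_2^{a_2}n_3^{a_3}$ is very close to $1$. They do not in general reduce to an additive divisor problem.

The study of $I_\ba(T)$ was begun by Pliego \cite{P1}; see also \cite{P2,P3}. The problem is easy when the speeds have the same sign, so take $\ba=(a,-b,-c)$ with $a>0$ and $b\geq c>0$. For integers with $a<c$, Pliego proved an asymptotic formula with a power saving. For algebraic numbers with $a<c$ he obtained a weaker error term from linear forms in logarithms. For coprime integers $a=c<b$ he found the leading term by means of Roth's theorem, with a power saving when $a=1$. He also evaluated the case $a=b=c$. He points out that the $abc$ conjecture improves his error terms but does not enlarge the range of the speeds. Thus triples as simple as $(3,-2,-1)$ and $(5,-3,-1)$ were left open.

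The corresponding averages of Dirichlet $L$-functions are the toroidal moments of Fouvry, Kowalski and Michel \cite{FKM}. The mean of $L(\frac12,\chi^{a_1})L(\frac12,\chi^{a_2})L(\frac12,\chi^{a_3})$ to a prime modulus was studied by Fouvry, Kowalski, Michel and Sawin \cite{FKMS}. For general exponents and a single modulus their asymptotic formula is conditional on a bound for the number of solutions of a monomial congruence, their Conjecture $\mathcal P$.

In this paper we evaluate $I_\ba(T)$ for all the remaining real triples. For $\bn=(n_1,n_2,n_3)$ with positive integer entries, write
\[
\lambda(\bn)=\sum_{j}a_j\log n_j\qquad\text{and}\qquad P(\bn)=n_1n_2n_3,
\]
and put
\[
k=a_1+a_2+a_3,\qquad \lambda_0=\sum_j a_j\log|a_j|,\qquad \omega=\exp\Big(\frac{\pi i}{4}\sum_j\sgn a_j\Big).
\]
We call $\ba$ \emph{regular} if $a_i+a_j\neq0$ whenever $i\neq j$.

\begin{theorem}\label{mt}
Let $\ba$ be regular. Then the series
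\[
\sigma=\sum_{\lambda(\bn)=0}\frac1{\sqrt{P(\bn)}}\qquad\text{and}\qquad \sigma^*=\sum_{\lambda(\bn)=\lambda_0}\frac1{\sqrt{P(\bn)}}
\]
converge, and as $T\to\infty$ we have
\[
I_\ba(T)=\begin{cases}\sigma T+o(T)&\text{if }k\neq0,\\ (\sigma+\omega\sigma^*)T+o(T)&\text{if }k=0.\end{cases}
\]
If the $a_j$ are integers and $K=\max_j|a_j|$, the error term is $O\big(T^{1-\frac1{160(K+1)}}\big)$.
\end{theorem}

If $\ba$ is not regular, then after permuting the speeds and rescaling $t$ we may take $\ba=(1,-1,c)$. The case $c=\pm1$ is contained in \cite[Theorem 1.4]{P1}. We call $(1,-1,c)$ \emph{paired} if $c\neq0,\pm1$.

\begin{theorem}\label{mtpair}
Let $c\neq0,\pm1$ be real. Then
\[
\int_0^T|\zeta(\tfrac12+it)|^2\zeta(\tfrac12+ict)\,dt\sim T\log T\sum_{\substack{(n_1,n_2)=1\\ n_2/n_1=n_3^c}}\frac1{\sqrt{n_1n_2n_3}},
\]
the series being convergent. If $|c|=p/q$ in lowest terms and $K=\max(p,q)$, the integral equals
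\[
\zeta\Big(\frac{p+q}2\Big)T\Big(\log\frac T{2\pi}+2\gamma-1\Big)+p\,\zeta'\Big(\frac{p+q}2\Big)T+O\big(T^{1-\frac1{160(K+1)}}\big),
\]
where $\gamma$ is Euler's constant.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{itemize}
\item The term $\omega\sigma^*$ is present because, when $k=0$, the oscillations of the three factors in the functional equations cancel. This is the term that the recipe of \cite{CFKRS} would retain. The condition $k=0$ never holds in the ranges of \cite{P1}. For $\ba=(1,1,-2)$ we have $\sigma=\sum_n d(n^2)n^{-3/2}$ and $\sigma^*=\sigma/\sqrt2$, so that
\[
\int_0^T\zeta(\tfrac12+it)^2\zeta(\tfrac12-2it)\,dt\sim\frac{3+i}2\,\frac{\zeta(3/2)^3}{\zeta(3)}\,T.
\]
\item We use no theorem from Diophantine approximation, and the power savings are effective. For the integer triples where \cite{P1} already gives a power saving, the exponents there are better than ours. We have not tried to optimize the constant $160$.
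\end{itemize}

Both theorems follow from a formula which makes no reference to the arithmetic nature of the speeds. For regular $\ba$ let $\cL=1$ and
\[
D_R(t)=\sum_{P(\bn)\leq R}\frac{e^{-it\lambda(\bn)}+\mathbf 1_{k=0}\,\omega\, e^{it(\lambda(\bn)-\lambda_0)}}{\sqrt{P(\bn)}}.
\]
For paired $\ba$ let $\cL=\log T$ and
\[
D_R(t)=\sum_{\substack{P(\bn)\leq R\\ (n_1,n_2)=1}}\frac{e^{-it\lambda(\bn)}}{\sqrt{P(\bn)}}\Big(\log\frac{t}{2\pi n_1n_2}+2\gamma\Big).
\]

\begin{theorem}\label{uniform}
Let $\ba$ be regular or paired. For $T\geq2$ and $1\leq R\leq T^{1/2}$ we have
\[
I_\ba(T)=\int_0^TD_R(t)\,dt+O\big(\cL\,TR^{-\frac1{157}}\big).
\]
\end{theorem}

\noindent\textbf{Remark.}\ \ Any lower bound for the non-zero frequencies of $D_R$ now gives a rate of convergence. For example, by the Borel--Cantelli lemma almost every $\ba$ satisfies $|\lambda(\bn)|\gg P(\bn)^{-1-\eps}$ for all $\bn\neq(1,1,1)$. Taking $R=T^{1/2}$, we get $I_\ba(T)=T+O(T^{1-1/314})$ for almost every $\ba$.
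\medskip

The main input is a counting theorem, which may have other uses. For $N_1,N_2,N_3\geq\frac12$, $\xi\in\R$ and $\Delta\geq0$, let
\[
\cN(\bN,\xi,\Delta)=\#\{\bn:\ N_j\leq n_j\leq2N_j,\ \ |\lambda(\bn)-\xi|\leq\Delta\}.
\]
Throughout the paper $X$ stands for $N_1N_2N_3$.

\begin{theorem}\label{count}
Let $Y=X^{1/2}$ if $\ba$ is regular, and $Y=\min(X^{1/2},N_3)$ if $\ba$ is paired. Then, uniformly in $\bN$, $\xi$ and $\Delta$,
\[
\cN(\bN,\xi,\Delta)\ll X^\eps\big(\Delta X+X^{\frac12}Y^{-\frac1{76}}\big).
\]
\end{theorem}

For regular triples the second term is $X^{\frac12-\frac1{152}+\eps}$. This is the shape of Conjecture $\mathcal P$ of \cite{FKMS}, with $1/\Delta$ in the role of the modulus. H\"older's inequality and the fourth moment give $X^{\frac12+\eps}$ in its place, and this just fails to suffice. No saving is possible for $\ba=(1,-1,1)$, nor for a paired triple with $N_3=1$.

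Our argument differs from that of \cite{P1} in that we count the near-solutions instead of bounding $|\lambda(\bn)|$ from below. The count increases with $\Delta$, so we enlarge $\Delta$ until it is only slightly less than $X^{-1/2}$. The count is then controlled by a mean value of three Dirichlet polynomials at a height $T$ a little above $X^{1/2}$. The functional equation turns these into polynomials whose lengths have product about $T$, and it remains to save a small power. If $k\neq0$ we do so by van der Corput's method. This combination of smoothing, duality and exponential sums is modelled on the treatment of lattice points in convex bodies by Hlawka \cite{Hl} and by Kr\"atzel and Nowak \cite{KN}. Here it has to be uniform in the shape of the box. If $k=0$ there is no oscillation left, and we use a determinant argument of the kind introduced by Jarn\'ik \cite{J} (see also \cite{Hu}). The moment itself is split at $n_1n_2n_3=T^{2-\delta}$, as is done in the modulus aspect in \cite{FKMS}. The enlargement of $\Delta$ has no counterpart for a prime modulus, and we do not prove Conjecture $\mathcal P$ itself.

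Implied constants may depend on $\ba$, on $\eps$, and on bounds for the derivatives of the smooth weights. They never depend on $\xi$. We write $\e(x)=e^{2\pi ix}$.

\section{Proof of Theorems~\ref{mt}, \ref{mtpair} and~\ref{uniform}}

In this section we assume Theorem~\ref{count} and Proposition~\ref{long} below. Their proofs use nothing from this section except \S\ref{fe}.

\subsection{The functional equation}\label{fe}
For a smooth real function $W$ supported in $[\frac12,3]$, define
\[
A_N(\tau)=\sum_n\frac{W(n/N)}{n^{\frac12+i\tau}}\qquad\text{and}\qquad A^*_N(\tau)=\sum_m\frac{1}{m^{\frac12-i\tau}}W\Big(\frac{|\tau|}{2\pi mN}\Big).
\]

\begin{lemma}\label{dual}
Let $B\geq1$ be fixed, $|\tau|\geq2$ and $\frac12\leq N\leq|\tau|^B$. Then $A_N(\tau)$ and $A_N^*(\tau)$ are $O(|\tau|^{\frac14+\eps})$, and
\[
A_N(\tau)=e^{-i\vartheta(\tau)}A_N^*(\tau)+O\big(|\tau|^{-\frac34+\eps}\big),\qquad \vartheta(\tau)=\tau\log\frac{|\tau|}{2\pi e}-\frac\pi4\sgn\tau .
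\]
\end{lemma}

\begin{proof}
The Mellin transform $\widehat W$ is entire and decays rapidly in vertical strips. We apply Mellin inversion to both sums and move to the line $\tRe(s)=0$. The poles crossed have imaginary part $-\tau$, so their residues are negligible. Hence
\begin{align*}
A_N(\tau)&=\frac1{2\pi}\int_\R\zeta(\tfrac12+i\tau+iv)N^{iv}\widehat W(iv)\,dv+O(|\tau|^{-1}),\\
A^*_N(\tau)&=\frac1{2\pi}\int_\R\zeta(\tfrac12-i\tau-iv)\Big(\frac{2\pi N}{|\tau|}\Big)^{iv}\widehat W(iv)\,dv+O(|\tau|^{-1}).
\end{align*}
The range $|v|>|\tau|^{1/3}$ is negligible. In the remaining range the functional equation and Stirling's formula give
\[
\zeta(\tfrac12+i\tau+iv)=e^{-i\vartheta(\tau)}\Big(\frac{2\pi}{|\tau|}\Big)^{iv}\Big(1+O\Big(\frac{1+v^2}{|\tau|}\Big)\Big)\zeta(\tfrac12-i\tau-iv).
\]
The lemma now follows from the convexity bound.
\end{proof}

Multiplying three such formulae, for $t\asymp T$ and $\frac12\leq N_j\leq T^B$ we obtain
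\begin{equation}\label{triple}
\prod_jA_{N_j}(a_jt)=\omega\Big(\frac{2\pi e}{t}\Big)^{ikt}\sum_{\bfm}\frac{e^{it(\lambda(\bfm)-\lambda_0)}}{\sqrt{P(\bfm)}}\prod_jW\Big(\frac{|a_j|t}{2\pi m_jN_j}\Big)+O(T^{-\frac15}).
\end{equation}
In this sum $m_j\asymp T/N_j$, and so $P(\bfm)\asymp T^3/X$. Given a second smooth function $\Phi$ supported in $[\frac12,3]$, we set
\begin{equation}\label{defJ}
J(\bN,T)=\frac1T\int_\R\Phi\Big(\frac tT\Big)e^{i\xi t}\prod_jA_{N_j}(a_jt)\,dt .
\end{equation}

For paired triples we also need the following approximate functional equation.

\begin{lemma}\label{afe}
For $t\geq1$ we have
\[
|\zeta(\tfrac12+it)|^2=\sum_{(n_1,n_2)=1}\frac{(n_1/n_2)^{-it}}{\sqrt{n_1n_2}}\,L\Big(\frac t{2\pi n_1n_2}\Big)+O(t^{-\frac23}).
\]
Here $L(y)=\log y+2\gamma+O(1/y)$ for $y\geq1$. Moreover, $yL'(y)\ll1$ and $L(y)\ll_By^B$ for all $y>0$ and any $B\geq1$.
\end{lemma}

\begin{proof}
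Let $G(s)=(1-4s^2)e^{s^2}$. By \cite[Lemma 1]{BCR},
\[
|\zeta(\tfrac12+it)|^2=2\sum_{l,m}\frac{(l/m)^{-it}}{\sqrt{lm}}\cdot\frac1{2\pi i}\int_{(2)}\Big(\frac t{2\pi lm}\Big)^sG(s)\frac{ds}s+O(t^{-\frac23}).
\]
Summing over the greatest common divisor of $l$ and $m$ gives the stated formula with
\[
L(y)=\frac1{\pi i}\int_{(2)}\zeta(1+2s)y^sG(s)\frac{ds}s .
\]
The estimates follow on moving the line of integration.
\end{proof}

\subsection{The off-diagonal terms}
We write $\sum'$ for a sum over $\bn$ which is restricted by $(n_1,n_2)=1$ when $\ba$ is paired, and is unrestricted when $\ba$ is regular.

\begin{lemma}\label{tail}
Let $T\geq2$ and $1\leq R\leq R'$. For each $\bn$ let $g_\bn$ be a function on $[0,3T]$ whose supremum and total variation are $O(1)$. Then
\[
\sideset{}{'}\sum_{R\leq P(\bn)\leq R'}\frac1{\sqrt{P(\bn)}}\bigg|\int_0^{3T}g_\bn(t)e^{\pm it(\lambda(\bn)-\xi)}\,dt\bigg|\ll TR^{-\frac1{156}}+R'^{\frac12+\eps}\log T.
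\]
Furthermore,
\begin{equation}\label{seriestail}
\sideset{}{'}\sum_{\substack{P(\bn)\geq R\\ \lambda(\bn)=\xi}}\frac1{\sqrt{P(\bn)}}\ll R^{-\frac1{156}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=0.49/76$, so that $\eta>1/156$. Consider a box in which the $N_j$ are powers of $2$. We claim that the number of $\bn$ in it which occur in $\sum'$ and satisfy $|\lambda(\bn)-\xi|\leq\Delta$ is
\begin{equation}\label{primcount}
\ll X^\eps\big(\Delta X+X^{\frac12-\eta}\big).
\end{equation}
This follows from Theorem~\ref{count}, unless $\ba$ is paired and $N_3\leq X^{0.49}$. In that case we fix $n_3$. The logarithms of distinct fractions $n_1/n_2$ differ by $\gg(N_1N_2)^{-1}$, so the number is $\ll N_3(1+\Delta N_1N_2)$. This proves the claim.

The integral in the lemma is $\ll\min(T,|\lambda(\bn)-\xi|^{-1})$. We apply \eqref{primcount} with $\Delta=2^i/T$ for $0\leq i\ll\log T$, and estimate trivially when $|\lambda(\bn)-\xi|>1$. The box then contributes $\ll X^{\frac12+\eps}\log T+TX^{-\eta+\eps}$. There are $O(\log^2 2X)$ boxes with a given value of $X$, and $R/8\leq X\leq R'$. Summing over the boxes gives the first bound. The second follows in the same way from \eqref{primcount} with $\Delta=0$.
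\end{proof}

\subsection{Initial manipulations}
Fix a smooth function $\Phi$ supported in $[\frac12,3]$ and equal to $1$ on $[1,2]$. We shall prove that, uniformly in $\xi$,
\begin{equation}\label{smooth}
\int_\R\Phi\Big(\frac tT\Big)e^{i\xi t}\big(\cZ(t)-D_{\sqrt T}(t)\big)\,dt\ll T^{1-\frac1{313}}.
\end{equation}

Let us first deduce Theorem~\ref{uniform}. Let $f$ be the convolution of the indicator functions of $[T,2T]$ and $[-\frac12,\frac12]$. Its Fourier transform has $L^1$-norm $O(\log T)$. So in \eqref{smooth} we may replace $e^{i\xi t}$ by $f(t)$ at the cost of a factor $\log T$. The function $f(t)\Phi(t/T)$ is the indicator function of $[T,2T]$ outside a set of measure at most $2$, and on that set $\cZ$ and $D_{\sqrt T}$ are $O(T^{\frac34+\eps})$. We then use Lemma~\ref{tail} to pass from $D_{\sqrt T}$ to $D_R$. For every $R\geq1$ and $T\geq2$ this gives
\[
\int_T^{2T}\big(\cZ(t)-D_R(t)\big)\,dt\ll T^{1-\frac1{314}}+\cL\big(TR^{-\frac1{156}}+R^{\frac12+\eps}\log T\big).
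\]
Now replace $T$ by $T/2,T/4,\dots$ and add. The part of $[0,4]$ which is left over contributes $O(R^{\frac12+\eps})$. For $R\leq T^{1/2}$ the total is $\ll\cL\,TR^{-1/157}$, as required.

To prove \eqref{smooth} we may assume that $T$ is large. Let $\mathcal D=\{2^{i/2}:i\in\Z\}$. Choose a smooth $W\geq0$ supported in $[1,2]$ with $\sum_{N\in\mathcal D}W(x/N)=1$ for all $x>0$. For $t\asymp T$ we have
\[
\zeta(\tfrac12+ia_jt)=\sum_{\substack{N\in\mathcal D\\ \frac12\leq N\leq T^2}}A_N(a_jt)+O(T^{-10}).
\]
Indeed, the right-hand side is the Dirichlet series smoothly truncated at length about $T^2$, and the formula follows by Mellin inversion on moving the line far to the left. Thus
\begin{equation}\label{boxes}
\int_\R\Phi\Big(\frac tT\Big)e^{i\xi t}\cZ(t)\,dt=T\sum_{\bN}J(\bN,T)+O(1),
\end{equation}
where the sum has $O(\log^3T)$ terms.

\subsection{Regular triples}
Put $X_0=T^{2-\frac1{38}}$. For the boxes with $X\leq X_0$ we write
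\[
\sum_{X\leq X_0}\prod_jA_{N_j}(a_jt)=\sum_\bn w(\bn)\frac{e^{-it\lambda(\bn)}}{\sqrt{P(\bn)}}.
\]
Here $0\leq w\leq1$, with $w(\bn)=1$ if $P(\bn)\leq\sqrt T$ and $w(\bn)=0$ if $P(\bn)>8X_0$. The terms with $P(\bn)\leq\sqrt T$ form the first part of $D_{\sqrt T}$. By Lemma~\ref{tail}, the other terms contribute to \eqref{boxes} an amount
\[
\ll T^{1-\frac1{312}}+T^{1-\frac1{76}+\eps}.
\]

Now consider the boxes with $X>X_0$. If $k\neq0$, we apply \eqref{knonzero} with $\rho\leq T^{1/38}$ and $Y_T=T$. This gives $J(\bN,T)\ll T^{-1/76}$, which is acceptable. If $k=0$, then \eqref{triple} gives
\[
\sum_{X>X_0}\prod_jA_{N_j}(a_jt)=\omega\sum_\bfm w^*(\bfm,t)\frac{e^{it(\lambda(\bfm)-\lambda_0)}}{\sqrt{P(\bfm)}}+O(T^{-\frac16}),
\]
where
\[
w^*(\bfm,t)=\sum_{X>X_0}\prod_jW\Big(\frac{|a_j|t}{2\pi m_jN_j}\Big).
\]
For a given $\bfm$, only $O(1)$ boxes contribute when $t\in[T/2,3T]$. Hence $w^*$ has bounded supremum and variation there. It vanishes unless $P(\bfm)\ll T^{1+\frac1{38}}$. If $P(\bfm)\leq\sqrt T$, then every $\bN\in\mathcal D^3$ with $N_j\asymp T/m_j$ is present in the sum, so $w^*(\bfm,t)=1$. These terms form the second part of $D_{\sqrt T}$. The others contribute $O(T^{1-\frac1{312}})$ by Lemma~\ref{tail}. This proves \eqref{smooth} for regular triples.

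\subsection{Paired triples}
Here $k=c\neq0$. Consider first a box with $N_3>\sqrt T$. If $X>T^{2-\frac1{76}}$, then \eqref{knonzero} with $\rho\leq T^{1/76}$ and $Y_T\geq\sqrt T$ gives $J(\bN,T)\ll T^{-1/152}$. If $X\leq T^{2-\frac1{76}}$, we integrate term by term and apply Theorem~\ref{count} with $\Delta=1/T$. Since $Y\gg T^{1/4}$, we get
\[
J(\bN,T)\ll X^{-\frac12}\sup_{\xi'}\cN(\bN,\xi',1/T)\ll T^\eps\big(T^{-\frac1{152}}+T^{-\frac1{304}}\big).
\]
Both bounds are acceptable.

In the boxes with $N_3\leq\sqrt T$ we sum back over $N_1$ and $N_2$. Up to a negligible error this gives
\[
|\zeta(\tfrac12+it)|^2\sum_{n_3\leq2\sqrt T}\frac{w(n_3)}{n_3^{\frac12+ict}},
\]
where $0\leq w\leq1$ and $w(n_3)=1$ for $n_3\leq\sqrt T$. We insert Lemma~\ref{afe}. Its error term contributes $O(T^{7/12})$ to \eqref{boxes}, and the terms with $n_1n_2>T^{1+\eps}$ are negligible. The terms with $P(\bn)\leq\sqrt T$ add up to $D_{\sqrt T}(t)+O(T^{-\frac14+\eps})$. The remaining terms have $\sqrt T<P(\bn)\ll T^{\frac32+\eps}$. They contribute $O(T^{1-\frac1{312}}\log T)$, by Lemma~\ref{tail} with
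\[
g_\bn(t)=\frac{w(n_3)}{\log T}\,\Phi\Big(\frac tT\Big)L\Big(\frac t{2\pi n_1n_2}\Big).
\]
This completes the proof of \eqref{smooth}, and hence of Theorem~\ref{uniform}.

\subsection{The diagonal terms}
The series in Theorems~\ref{mt} and~\ref{mtpair} converge by \eqref{seriestail}. Fix $R$ in Theorem~\ref{uniform}, divide by $\cL T$ and let $T\to\infty$. Only the terms of $D_R$ with frequency zero survive. Letting $R\to\infty$, we obtain the first assertion of each theorem.

Suppose next that $\ba$ is regular with integer entries, and take $R=T^{1/(K+1)}$. Each frequency of $D_R$ has the form $\log(u/v)$, where $u$ and $v$ are positive integers with $uv\ll P(\bn)^K$. If it is not zero, its absolute value is therefore $\gg P(\bn)^{-K/2}$. So the non-zero frequencies contribute to $\int_0^TD_R(t)\,dt$ at most
\[
\ll\sum_{P(\bn)\leq R}P(\bn)^{\frac{K-1}2}\ll T^{\frac12+\eps}.
\]
We complete the sums over the zero frequencies by \eqref{seriestail}, and Theorem~\ref{mt} follows.

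If $\ba$ is paired and $|c|=p/q$, the same argument applies to $q\lambda(\bn)$. The zero frequencies are given by $n_3=m^q$ and $\{n_1,n_2\}=\{1,m^p\}$, with one triple for each $m\geq1$. Their contribution is
\[
T\sum_{m^{p+q}\leq R}m^{-\frac{p+q}2}\Big(\log\frac T{2\pi m^p}+2\gamma-1\Big).
\]
Since $p+q\geq3$, extending the sum to all $m$ costs $O(TR^{-1/6}\log T)$. This proves Theorem~\ref{mtpair}.

\section{A mean value of three long Dirichlet polynomials}

We now estimate the integral \eqref{defJ}. The result saves a power as soon as $X$ is at least slightly less than $T^2$, provided in the paired case that $N_3$ is not too small.

\begin{proposition}\label{long}
Let $W$ and $\Phi$ be smooth real functions supported in $[\frac12,3]$. Let $B\geq1$ be fixed, $T\geq2$ and $\frac12\leq N_j\leq T^B$. Put $\rho=T^2/X$. Let $Y_T=T$ if $\ba$ is regular, and $Y_T=\min(T,N_3)$ if $\ba$ is paired. If $k\neq0$, then
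\begin{equation}\label{knonzero}
J(\bN,T)\ll\rho^{\frac{17}{42}}Y_T^{-\frac1{42}}+\rho^{\frac7{12}}Y_T^{-\frac1{24}}+T^{-\frac15}.
\end{equation}
If $k=0$, then
\begin{equation}\label{kzero}
J(\bN,T)\ll(1+\rho)(\rho T)^{-\frac19}+T^{-\frac15}.
\end{equation}
\end{proposition}

We use two lemmas, which are proved in the subsections that follow.

\begin{lemma}\label{expsum}
Let $r_1,r_2,r_3$ be fixed non-zero real numbers with $r_1\neq1$. Let $M_j\geq\frac16$, $M=M_1M_2M_3$, $F\neq0$ and $Z=M_1M/|F|$. For any product of intervals $\mathcal B\subseteq\prod_j[M_j/6,6M_j]$ we have
\[
\sum_{\bfm\in\mathcal B}\e\Big(F\prod_j(m_j/M_j)^{r_j}\Big)\ll M\big(Z^{-\frac1{14}}+Z^{\frac18}M_1^{-\frac14}\big).
\]
\end{lemma}

\begin{lemma}\label{homog}
If $k=0$, then $\cN(\bN,\xi,\Delta)\ll(1+\Delta X)X^{\frac7{18}}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{long}]
We may assume that $T$ is large. Let $M_j=|a_j|T/(2\pi N_j)$ and $M=M_1M_2M_3$, so that $M\asymp\rho T$. By \eqref{triple},
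\begin{equation}\label{Jdual}
J(\bN,T)=\frac\omega T\sum_\bfm\frac1{\sqrt{P(\bfm)}}\int_0^\infty g_\bfm\Big(\frac tT\Big)\Big(\frac{2\pi e}t\Big)^{ikt}e^{it(\xi+\lambda(\bfm)-\lambda_0)}\,dt+O(T^{-\frac15}),
\end{equation}
where $g_\bfm(x)=\Phi(x)\prod_jW(xM_j/m_j)$. The sum is supported on $M_j/6\leq m_j\leq6M_j$. It is empty unless $M_j\geq\frac16$ for each $j$, which we now assume.

Suppose that $k=0$. The integral in \eqref{Jdual} is $\ll T(1+T|\xi+\lambda(\bfm)-\lambda_0|)^{-2}$. We cover the range of $\bfm$ by $O(1)$ dyadic boxes and apply Lemma~\ref{homog} with $\Delta=1/T$. The main term in \eqref{Jdual} is then $\ll(1+M/T)M^{-1/9}$, which gives \eqref{kzero}.

Suppose that $k\neq0$. The phase in \eqref{Jdual} equals $kt\log(et_0/t)$, where
\[
t_0=2\pi\exp\Big(\frac{\xi+\lambda(\bfm)-\lambda_0}k\Big)=\frac{2\pi F}k\prod_j\Big(\frac{m_j}{M_j}\Big)^{r_j},\qquad r_j=\frac{a_j}k,
\]
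and $F$ does not depend on $\bfm$. The derivative of the phase is $k\log(t_0/t)$. We use stationary phase if $T/4\leq t_0\leq4T$, and integrate by parts twice otherwise. In either case the integral is
\[
c_k\sqrt{t_0}\,g_\bfm(t_0/T)\,e^{ikt_0}+O(T^{-\frac12}),
\]
where $c_k$ depends only on $k$. The error terms contribute $O(\rho^{1/2}T^{-1})$ to $J(\bN,T)$. This is admissible, since $\rho^{1/2}\leq\rho^{17/42}+\rho^{7/12}$.

The main terms all vanish unless $|F|\asymp T$. In that case $(Mt_0/(TP(\bfm)))^{1/2}g_\bfm(t_0/T)$ is a smooth function of the three variables $m_j/M_j$, with bounded derivatives. Partial summation gives
\[
J(\bN,T)\ll(TM)^{-\frac12}\max_{\mathcal B}\bigg|\sum_{\bfm\in\mathcal B}\e\Big(F\prod_j(m_j/M_j)^{r_j}\Big)\bigg|+\rho^{\frac12}T^{-1}+T^{-\frac15}.
\]
Let $i$ be any index with $r_i\neq1$. Lemma~\ref{expsum}, with $m_i$ as the first variable and $Z\asymp\rho M_i$, bounds the first term by
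\begin{equation}\label{Mi}
\ll\rho^{\frac37}M_i^{-\frac1{14}}+\rho^{\frac58}M_i^{-\frac18}.
\end{equation}

Now $r_i=1$ exactly when the other two speeds add up to zero. If $\ba$ is regular, every index is available, and we choose the largest $M_i$. Then $M_i\gg(\rho T)^{1/3}$. If $\ba$ is paired, the indices $1$ and $2$ are available because $c\neq\pm1$. We have $M_1M_2\asymp\rho N_3$ and $M_1M_2\gg1$, so the larger of $M_1$ and $M_2$ is $\gg(\rho N_3)^{1/3}$. In both cases $M_i\gg(\rho Y_T)^{1/3}$, and \eqref{knonzero} follows from \eqref{Mi}.
\end{proof}

\subsection{Proof of Lemma~\ref{expsum}}
Put $\theta=Z^{-2/7}+Z^{1/2}M_1^{-1}$. We must show that the sum is $\ll M\theta^{1/4}$. We may therefore assume that $\theta\leq1$, and in particular that $Z\geq1$.

For a real function $\phi$ on a box contained in $\prod_j[M_j/6,6M_j]$, let $\|\phi\|$ be the maximum of $M^{-1}|\sum_{\bfm}\e(\phi(\bfm))|$ over all sub-boxes. Let $\nabla_{j,h}\phi$ be the difference of $\phi$ with step $h$ in the $j$th variable. We apply Cauchy's inequality in the other two variables and the Weyl--van der Corput inequality \cite[Lemma 2.5]{GK} in the $j$th. For $1\leq H\leq M_j$ this gives
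\begin{equation}\label{weyl}
\|\phi\|^2\ll H^{-1}+\max_{1\leq h\leq H}\|\nabla_{j,h}\phi\|.
\end{equation}

Let $H_3=Z^{1/7}$ and $H_2=Z^{2/7}$. For $j=3$ and then for $j=2$, we apply \eqref{weyl} with $H=H_j$ if $H_j\leq M_j$, and we do nothing otherwise. Each resulting phase has the form
\[
\psi(\bfm)=F(m_1/M_1)^{r_1}\psi_2(m_2)\psi_3(m_3),\qquad |\psi_j(m_j)|\asymp u_j/M_j .
\]
Here $u_j$ is the step if we differenced in $m_j$, and $u_j=M_j$ if we did not; we have used that $r_j\neq0$. In both cases $1\ll u_j\leq H_j$. Since $r_1\neq0,1$,
\[
\Big|\frac{\partial^2\psi}{\partial m_1^2}\Big|\asymp\frac{u_2u_3}Z,\qquad\text{where}\qquad Z^{-1}\ll\frac{u_2u_3}Z\leq Z^{-\frac47}.
\]
By the second derivative test \cite[Theorem 5.9]{Ti}, a sum of length $O(M_1)$ whose phase has second derivative of size $\mu$ is $\ll M_1\mu^{1/2}+\mu^{-1/2}$. Applying this to the sum over $m_1$, we get $\|\psi\|\ll\theta$.

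Since $H_2^{-1}\leq\theta$, the phases before the second step have norm $\ll\theta^{1/2}$, whether or not we differenced in $m_2$. Since $H_3^{-1}\leq\theta^{1/2}$, the original phase likewise has norm $\ll\theta^{1/4}$. \qed

\subsection{Proof of Lemma~\ref{homog}}
By splitting the range of $\lambda(\bn)$, it is enough to treat $\Delta\leq1/X$. It is also enough to count the triples with $(n_1,n_2,n_3)=1$. Indeed, since $k=0$, removing a common factor $d$ leaves $\lambda(\bn)$ unchanged and replaces $X$ by $X/d^3$, and the series $\sum_d d^{-7/6}$ converges. We may assume that $X$ is large.

To each primitive triple attach the point
\[
(x,y)=\Big(\frac{n_1/N_1}{n_3/N_3},\ \frac{n_2/N_2}{n_3/N_3}\Big)\in[\tfrac12,2]^2 .
\]
Distinct triples give distinct points. We have $\lambda(\bn)=a_1\log(n_1/n_3)+a_2\log(n_2/n_3)$. So the points to be counted, if there are any, satisfy
\begin{equation}\label{curve}
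y=f(x)+O(1/X),\qquad f(x)=Cx^{-a_1/a_2},\qquad C\asymp1.
\end{equation}
The exponent is neither $0$ nor $1$, because $a_1a_3\neq0$. Hence $|f''|\asymp1$.

Take three of these points whose abscissae lie in an interval of length $\ell$. By \eqref{curve}, the determinant with rows $(x,y,1)$ is $\ll\ell^3+\ell/X$. On the other hand, it equals
\[
\frac{N_3^3}{n_3n_3'n_3''}\cdot\frac{\det(\bn,\bn',\bn'')}X,
\]
so it is either zero or at least $1/(8X)$ in absolute value. It therefore vanishes when $\ell$ is a small constant multiple of $X^{-1/3}$. Consequently all the points lie on $O(X^{1/3})$ lines.

We next bound the number of lines containing at least $m$ of the points, where $m$ exceeds a large constant. By \eqref{curve}, any two of the points satisfy $|y-y'|\ll|x-x'|+1/X$. Since $|f''|\asymp1$, the abscissae of the points on a given line lie in at most two intervals of length $O(X^{-1/2})$. So these points lie on at most two segments of length $O(X^{-1/2})$, and two of them are at distance $O(X^{-1/2}/m)$. If $\bn$ and $\bn'$ are the corresponding triples, then
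\[
(\bn\times\bn')_j\ll\frac X{N_j}\cdot\frac{X^{-\frac12}}m .
\]
The line has an equation $\mathbf h\cdot\bn=0$, with $\mathbf h\in\Z^3$ primitive, and $\bn\times\bn'$ is a non-zero integer multiple of $\mathbf h$. Thus
\begin{equation}\label{normal}
h_j\ll\frac{X^{\frac12}}{mN_j}\qquad(j=1,2,3).
\end{equation}

No $h_j$ can vanish. Suppose for instance that $h_1=0$. Then $n_2/n_3$ is constant on the line, so $\log(n_1/n_3)$ lies in an interval of length $O(1/X)$. Distinct values of $\log(n_1/n_3)$ differ by $\gg(N_1N_3)^{-1}\gg1/X$. The line then has only $O(1)$ points, contrary to our assumption on $m$. The other indices are symmetric.

It follows from \eqref{normal} that there are $O(X^{1/2}m^{-3})$ such lines. The total number of points is therefore
\[
\ll X^{\frac13}+\sum_{m=2^i}m\min\big(X^{\frac13},X^{\frac12}m^{-3}\big)\ll X^{\frac7{18}},
\]
as claimed. \qed

\section{The ternary monomial inequality}

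It remains to prove Theorem~\ref{count}. The height at which we apply Proposition~\ref{long} is now determined by the box, and not by $\Delta$. We may assume that $X$ is large. Let
\[
T=X^{\frac12}Y^{\frac1{76}},
\]
and note that $1\ll Y\ll T$. An interval of length $2\Delta$ is covered by $O(1+\Delta T)$ intervals of length $2/T$. So it suffices to show that, for every $\xi$,
\begin{equation}\label{goal}
\cN(\bN,\xi,1/T)\ll X^{1+\eps}T^{-1}=X^{\frac12+\eps}Y^{-\frac1{76}}.
\end{equation}

Define $A_N$ with a smooth weight $W\geq0$ which is supported in $[\frac12,3]$ and equals $1$ on $[1,2]$. Choose a smooth even function $\Psi$, supported in $[-1,1]$, such that $\int\Psi(t)e^{ixt}\,dt$ is non-negative for all real $x$ and at least $1$ for $|x|\leq1$. A multiple of the convolution square of a non-negative even bump function has these properties. By positivity,
\[
\cN(\bN,\xi,1/T)\ll\frac{X^{\frac12}}T\int_\R\Psi\Big(\frac tT\Big)e^{i\xi t}\prod_jA_{N_j}(a_jt)\,dt .
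\]
We insert a smooth dyadic partition of unity in $|t|$. The part with $|t|\ll X^\eps$ contributes $O(X^{1+\eps}/T)$ by trivial estimation. Negative values of $t$ give the complex conjugate of positive ones. Hence
\begin{equation}\label{dyadic}
\cN(\bN,\xi,1/T)\ll X^{1+\eps}T^{-1}+X^{\frac12}\sum_{\substack{U=2^{i/2}\\ X^\eps\leq U\leq T}}\frac UT\,|J(\bN,U)|.
\end{equation}
The weight $\Phi$ in $J(\bN,U)$ depends on $U$, but its derivatives are bounded uniformly. Since $U\geq X^\eps$, Proposition~\ref{long} applies with $B$ depending only on $\eps$. Its parameters satisfy
\[
\rho=(U/T)^2Y^{\frac1{38}}\qquad\text{and}\qquad Y_U\gg(U/T)Y.
\]

If $k\neq0$, then \eqref{knonzero} gives
\[
J(\bN,U)\ll(U/T)^{\frac{11}{14}}Y^{-\frac1{76}}+(U/T)^{\frac98}Y^{-\frac1{38}}+U^{-\frac15}.
\]
If $k=0$, then \eqref{kzero} gives
\[
J(\bN,U)\ll(U/T)^{-\frac13}Y^{\frac1{38}}T^{-\frac19}+U^{-\frac15}.
\]
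As $T\gg Y$, in both cases the sum over $U$ in \eqref{dyadic} is $\ll Y^{-1/76}$. This proves \eqref{goal}, and with it Theorem~\ref{count}. \qed

\end{document}
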